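\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the sharp Hessian inequality]{A short proof of the sharp Hessian inequality for Green's functions of positively curved Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Hessian inequality of Manea and Reznikov for Green's functions of positively curved Einstein manifolds, including its equality case.
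The argument rests on a first-order identity for the trace of the Hessian deficit.
It needs no gradient estimate, no elliptic system for the Hessian, and no perturbation theory for eigenvalues.
It also gives a local rigidity statement for arbitrary positive solutions, valid for either sign of the curvature bound.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Manea and Reznikov \cite{MR26}, a Hessian comparison theorem in which the distance function is replaced by a power of a Green's function.
The inequality and its equality case are obtained together, from one computation at a point and Gr\"onwall's inequality.
The outside ingredients are the standard commutation formulae for the Hessian, linear elliptic regularity, and Obata's characterization of the sphere.

\subsection{The sharp Hessian inequality}
Throughout, $\Delta = \tr \nabla^2$ and
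\[
L := -\Delta + \frac{n(n-2)k}{4}.
\]
On a closed, connected $n$-manifold, with $k>0$, Green's function with pole $p$ is the solution of $LG = (n-2)\omega_{n-1}\delta_p$, where $\omega_{n-1}$ is the area of the unit sphere of $\R^n$.
It is smooth and positive away from $p$.

\begin{theorem}[{\cite[Theorem 1.1]{MR26}}] \label{th: main}
Suppose that $(M^n,g)$, $n \geq 3$, is a closed, connected Einstein manifold with $\sec \geq k > 0$.
Let $G$ be Green's function of $L$ with pole $p \in M$, and set $s := G^{1/(2-n)}$.
Then
\begin{equation} \label{eq: main}
    \hess s^2 + k s^2 g \leq 2g \qquad \text{on } M \setminus \{p\}.
\end{equation}
The two sides agree on some non-zero tangent vector if and only if $(M,g)$ is isometric to the round $n$-sphere of curvature $k$.
\end{theorem}

The model case is the sphere of curvature $k$, where $L$ is the conformal Laplacian.
There, with $r := \dist(p,\cdot)$, one has the classical formula
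\begin{equation} \label{eq: sphere}
    G = \left( \frac{2}{\sqrt{k}} \sin \frac{\sqrt{k}\, r}{2} \right)^{2-n}, \qquad \text{that is,} \qquad s^2 = \frac{2}{k} \left( 1 - \cos (\sqrt{k}\, r) \right).
\end{equation}
Since $\hess \cos(\sqrt{k}\, r) = -k \cos(\sqrt{k}\, r)\, g$, the two sides of \eqref{eq: main} coincide everywhere.

Matrix estimates of this type originate in Hamilton's Harnack inequality for the heat equation \cite{Ham93}.
Park \cite{Par19} proved an elliptic version, with a non-sharp constant, for certain non-compact manifolds with non-negative sectional curvature and parallel Ricci tensor.
The trace of \eqref{eq: main} is the gradient estimate
\begin{equation} \label{eq: gradient}
    \|\nabla s\|^2 + \frac{k}{4} s^2 \leq 1.
\end{equation}
Manea \cite{Man25} proved \eqref{eq: gradient} and its rigidity assuming only $\ric \geq (n-1)kg$, following Colding's work \cite{Col12} on the case $k = 0$.

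We deduce Theorem \ref{th: main} from the following local statement.
It involves no pole, no completeness, and no sign condition on $k$.

\begin{theorem} \label{th: local}
Suppose that $(\Omega^n, g)$, $n \geq 3$, is a connected Einstein manifold without boundary, with $\sec \geq k$ for some $k \in \R$.
Let $G$ be a smooth, positive solution of $LG = 0$ on $\Omega$, and set $u := G^{2/(2-n)}$.
Assume that, for a constant $\Lambda > 0$,
\[
A := \Lambda g - \hess u - k u g \geq 0 \qquad \text{on } \Omega.
\]
If $A(e,e) = 0$ for one non-zero tangent vector $e$, then $A \equiv 0$.
\end{theorem}

\subsection{The proof of the sharp Hessian inequality}
Put $T := \tr A$.
The equation $LG=0$ enters only through the identity
\begin{equation} \label{eq: intro identity}
    d(uT) = n A(\nabla u, \cdot),
\end{equation}
which we use twice.
First, at a null vector $e$ of $A$, it gives an upper bound for $\hess T(e,e)$.
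The second derivative test gives a lower bound, and the two are compatible only if $T$ vanishes at that point.
Second, since $0 \leq A \leq Tg$, it gives a linear differential inequality for $uT$ along curves.
Hence a single zero of $T$ forces $T \equiv 0$.

The proof in \cite{MR26} derives the full elliptic system satisfied by $\hess s^2 + ks^2 g$.
It then builds a barrier for the largest eigenvalue out of the third derivatives of $s^2$ and the spectral gaps, in the manner of \cite{BCD17, BIS23}.
After an analysis of the top eigenspace, the resulting terms are estimated by the Cauchy--Schwarz inequality.
Finally, both the inequality and the equality case rely on \eqref{eq: gradient} and its rigidity, which are imported from \cite{Man25}.
None of these steps occurs below.
Our test vector field has covariant derivative equal to a multiple of the identity, so multiplicities play no role, and in the Einstein setting \eqref{eq: gradient} becomes a consequence.

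Several ideas are taken from earlier work.
As in \cite{Par19, MR26}, we argue at a maximum of the largest eigenvalue and use the Lichnerowicz commutation formula.
The observation that the divergence of the tensor, together with the Einstein condition, offsets the unfavourable gradient term is due to \cite{MR26}.
A formula equivalent to \eqref{eq: intro identity} for $\Lambda = 2$ appears in \cite[Section 3]{MR26}, where it is used for monotonicity formulae.
Testing a non-negative tensor on a vector field with freely chosen first derivative is Andrews' refinement \cite[Theorem 3.2]{And07} of Hamilton's tensor maximum principle.
Lastly, where $T>0$, the quantity $Q$ in the proof of Lemma \ref{lem: null} equals $-T^2 (\hess T^{-1} + kT^{-1} g)(e,e)$.
This expression is familiar from the constant rank theorems for the Christoffel problem and for Codazzi tensors \cite{GM03, CGM07, BIS23}.
Our tensor $A$ need not be Codazzi, and those theorems are not used.

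\subsection{Organization of the paper}
Theorems \ref{th: local} and \ref{th: main} are proved in Section \ref{sec: proof}.
Appendix \ref{app: pole} verifies the standard fact that $s^2$ is $C^2$ across the pole, with Hessian $2g$ there.

\section{The sharp Hessian inequality} \label{sec: proof}

We work in the setting of Theorem \ref{th: local} until its proof is complete, and we write $T := \tr A$.
Our curvature convention is $R(X,Y) = [\nabla_X, \nabla_Y] - \nabla_{[X,Y]}$, so the bound $\sec \geq k$ reads
\[
\langle R(X,Y)Y, X \rangle \geq k \left( \|X\|^2 \|Y\|^2 - \langle X, Y \rangle^2 \right).
\]
In particular, $\ric = \rho g$ with $\rho \geq (n-1)k$.
Given an orthonormal basis $(e_i)$ at a point and a function $f$, we abbreviate $f_i := df(e_i)$ and $f_{ij} := \hess f(e_i,e_j)$.

We need three standard commutation formulae, valid for every smooth function $u$ on an Einstein manifold:
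\begin{align}
    (\nabla_X \hess u)(Y,Z) - (\nabla_Y \hess u)(X,Z) &= \langle R(X,Y) \nabla u, Z \rangle, \label{eq: ricci} \\
    \div \hess u &= d \Delta u + \rho \, du, \label{eq: bochner} \\
    (\Delta \hess u)(e_1,e_1) &= (\Delta u)_{11} + 2 \sum_{j=2}^n \sec(e_1,e_j) (u_{11} - u_{jj}). \label{eq: lichnerowicz}
\end{align}
The first is the Ricci identity, and the second is its trace.
In the third, $(e_i)$ is an orthonormal basis diagonalizing $\hess u$ at the point in question.
It expresses the fact that $\hess \Delta u$ is the Lichnerowicz Laplacian of $\hess u$ when $\nabla \ric = 0$ (cf.~\cite[Lemma 2.33]{CLN06}).

We begin with two first-order identities.

\begin{lemma} \label{lem: first order}
On $\Omega$, we have
\begin{align}
    d(uT) &= n A(\nabla u, \cdot), \label{eq: key} \\
    \div A &= dT - \big( \rho - (n-1)k \big) du. \label{eq: div}
\end{align}
\end{lemma}

\begin{proof}
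Substituting $G = u^{(2-n)/2}$ into $LG = 0$ gives $u \Delta u = \frac{n}{2} (\|\nabla u\|^2 - k u^2)$.
Since $T = n\Lambda - \Delta u - nku$, this means that
\[
uT = n \left( \Lambda u - \frac{1}{2} \|\nabla u\|^2 - \frac{k}{2} u^2 \right),
\]
and differentiating yields \eqref{eq: key}.
For \eqref{eq: div}, compare $dT = -d\Delta u - nk \, du$ with $\div A = -d\Delta u - (\rho + k) du$, which follows from \eqref{eq: bochner}.
\end{proof}

The next lemma is the only place where the curvature bound is used.

\begin{lemma} \label{lem: null}
If $A(e,e) = 0$ for a unit vector $e \in T_q \Omega$, then $T(q) = 0$.
\end{lemma}

\begin{proof}
Since $A \geq 0$, we have $A(e, \cdot) = 0$.
Complete $e_1 := e$ to an orthonormal basis diagonalizing $A|_q$, and hence also $\hess u|_q$.
All the formulae below are evaluated at $q$.
By the definition of $A$,
\begin{equation} \label{eq: eigenvalues}
    u_{11} = \Lambda - ku, \qquad u_{11} - u_{jj} = A(e_j,e_j) \geq 0, \qquad n u_{11} - \Delta u = T.
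\end{equation}
Define the two numbers
\[
\theta := \frac{u_1}{u}, \qquad Q := T_{11} - (k + 2\theta^2) T.
\]
By \eqref{eq: key}, $(uT)_1 = 0$, that is,
\begin{equation} \label{eq: T1}
    T_1 = -\theta T.
\end{equation}
We will show that $0 \leq Q \leq -\Lambda T/u$.
As $\Lambda > 0$, $u > 0$ and $T \geq 0$, this proves the lemma.

\smallskip
\emph{The lower bound.}
In normal coordinates at $q$ with $\partial_i|_q = e_i$, let $V := \partial_1 + \theta \sum_i x^i \partial_i$.
Then $V|_q = e_1$ and $\nabla_X V = \theta X$ for all $X \in T_q \Omega$.
The function $h := A(V,V)$ is non-negative and vanishes at $q$, so $dh = 0$ and $\Delta h \geq 0$ there.
Expand these two conditions by the product rule.
Every term containing $A(\cdot, e_1)$ vanishes, including the one with $\Delta V$, and we obtain
\begin{align}
    0 &= (\nabla_X A)(e_1,e_1) \qquad \text{for all } X \in T_q \Omega, \label{eq: first derivative} \\
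    0 &\leq (\Delta A)(e_1,e_1) + 4\theta (\div A)(e_1) + 2\theta^2 T. \label{eq: second derivative}
\end{align}
By \eqref{eq: lichnerowicz}, \eqref{eq: eigenvalues} and $\sec \geq k$, and because $T_{11} = -(\Delta u)_{11} - nk u_{11}$,
\[
(\Delta A)(e_1,e_1) \leq -(\Delta u)_{11} - 2kT - k \Delta u = T_{11} - 2kT + k(n u_{11} - \Delta u) = T_{11} - kT.
\]
By \eqref{eq: div} and \eqref{eq: T1},
\[
\theta (\div A)(e_1) = -\theta^2 T - \big( \rho - (n-1)k \big) \theta^2 u \leq -\theta^2 T.
\]
Inserting both estimates into \eqref{eq: second derivative} gives $Q \geq 0$.

\smallskip
\emph{The upper bound.}
Differentiate \eqref{eq: key} in the direction $e_1$.
Using $A(\cdot, e_1) = 0$, then \eqref{eq: ricci}, and finally \eqref{eq: first derivative} and $\sec \geq k$, we find
\begin{align*}
    \frac{1}{n} (uT)_{11} &= (\nabla_{e_1} A)(\nabla u, e_1) \\
    &= (\nabla_{\nabla u} A)(e_1,e_1) - \langle R(e_1, \nabla u) \nabla u, e_1 \rangle + k \left( \|\nabla u\|^2 - u_1^2 \right) \leq 0.
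\end{align*}
On the other hand, by \eqref{eq: eigenvalues} and \eqref{eq: T1},
\[
(uT)_{11} = u T_{11} + 2 u_1 T_1 + u_{11} T = u T_{11} - 2u\theta^2 T + (\Lambda - ku) T = uQ + \Lambda T.
\]
Hence $Q \leq -\Lambda T/u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: local}]
By Lemma \ref{lem: null}, the non-negative function $z := uT$ vanishes at some point $q$.
The eigenvalues of $A$ lie in $[0,T]$, so \eqref{eq: key} implies
\[
\|\nabla z\| \leq nT \|\nabla u\| = n \|\nabla \log u\| \, z.
\]
By Gr\"onwall's inequality, $z$ vanishes along every smooth path starting at $q$.
Since $\Omega$ is connected, $T \equiv 0$, and therefore $A \equiv 0$.
\end{proof}

To identify the equality case, we use Obata's theorem \cite{Oba62}.
It states that if a complete, connected Riemannian manifold of dimension $n \geq 2$ carries a non-constant smooth function $w$ with $\hess w = -kwg$, where $k>0$, then it is isometric to the round $n$-sphere of curvature $k$.

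\begin{proof}[Proof of Theorem \ref{th: main}]
By Lemma \ref{lem: pole}, $u := s^2$ extends to a $C^2$ function on $M$ with $u(p) = 0$ and $\hess u|_p = 2g$.
Let $\Lambda$ be the maximum of the continuous function
\[
v \longmapsto (\hess u + kug)(v,v)
\]
on the unit tangent bundle of $M$.
This function equals $2$ on the fibre over $p$, so $\Lambda \geq 2$.

If the maximum is attained only over $p$, then $\Lambda = 2$, and \eqref{eq: main} is strict on every non-zero vector tangent to $M \setminus \{p\}$.

Otherwise, Theorem \ref{th: local} applies on the connected manifold $M \setminus \{p\}$ and gives $\hess u + kug \equiv \Lambda g$.
Evaluating at $p$ by continuity shows that $\Lambda = 2$, so \eqref{eq: main} holds with equality everywhere.
The non-constant $C^2$ function $w := 2 - ku$ then satisfies $\hess w = -kwg$ on $M$.
It is smooth, because $\Delta w = -nkw$.
By Obata's theorem, $(M,g)$ is the round sphere of curvature $k$.

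Thus \eqref{eq: main} always holds, and equality on a non-zero vector occurs only for this sphere.
Conversely, equality does hold on this sphere, by \eqref{eq: sphere}.
\end{proof}

\appendix

\section{Asymptotics of Green's function near its pole} \label{app: pole}

The following lemma is standard and needs no curvature assumption.
We include a proof by the usual rescaling argument, which is also the method of \cite[Appendix A]{MR26}.

\begin{lemma} \label{lem: pole}
Let $(M^n,g)$ be closed and connected, with $n \geq 3$.
Let $k > 0$, and let $G$ be Green's function of $L$ with pole $p$.
Then $u := G^{2/(2-n)}$ extends to a $C^2$ function on $M$ with $u(p) = 0$ and $\hess u|_p = 2g$.
\end{lemma}

\begin{proof}
Let $r := \dist(p,\cdot)$, and let $\chi$ be a cutoff function which equals $1$ near $p$ and is supported in a normal ball.
Put $\psi := G - \chi r^{2-n}$.
The Dirac masses in $L\psi$ cancel, and $\Delta r = (n-1)/r + O(r)$, so $L\psi$ is a function of size $O(r^{2-n})$.
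In particular, $L\psi \in L^{n/(n-1)}$.
Elliptic regularity and the Sobolev embedding give $\psi \in W^{2, n/(n-1)} \subset L^{n/(n-2)}$.

In normal coordinates at $p$, set $G_\varepsilon(x) := \varepsilon^{n-2} G(\varepsilon x)$.
This rescaling preserves the Euclidean $L^{n/(n-2)}$ norm, and the norm of $\psi$ on the ball of radius $2\varepsilon$ tends to zero with $\varepsilon$.
Hence $G_\varepsilon \to |x|^{2-n}$ in $L^{n/(n-2)}$ on the annulus $\{1/2 < |x| < 2\}$.
On this annulus,
\[
\Delta_{g_\varepsilon} G_\varepsilon = \frac{n(n-2)k}{4} \varepsilon^2 G_\varepsilon,
\]
where the metrics $(g_\varepsilon)_{ij}(x) := g_{ij}(\varepsilon x)$ converge smoothly to $\delta_{ij}$.
Interior elliptic estimates bound $G_\varepsilon$ uniformly in $C^3$ near $\{|x| = 1\}$, so the convergence there holds in $C^2$.

It follows that $\varepsilon^{-2} u(\varepsilon x) \to |x|^2$ in $C^2$ near $\{|x| = 1\}$.
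In other words, as $x \to 0$,
\[
u = O(|x|^2), \qquad \partial_i u = O(|x|), \qquad \partial_i \partial_j u \to 2\delta_{ij}.
\]
Thus $u$ extends to a $C^2$ function with $u(p) = 0$, $du|_p = 0$ and $\hess u|_p = 2g$.
\end{proof}

\begin{thebibliography}{CGM07}

\bibitem[And07]{And07}
B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem[BCD17]{BCD17}
S.~Brendle, K.~Choi, and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem[BIS23]{BIS23}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2012.03867.

\bibitem[CGM07]{CGM07}
L.~Caffarelli, P.~Guan, and X.-N. Ma, \emph{A constant rank theorem for solutions of fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{60} (2007), 1769--1791.

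\bibitem[CLN06]{CLN06}
B.~Chow, P.~Lu, and L.~Ni, \emph{Hamilton's Ricci flow}, Graduate Studies in Mathematics, vol.~77, American Mathematical Society, 2006.

\bibitem[Col12]{Col12}
T.~H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem[GM03]{GM03}
P.~Guan and X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003), 553--577.

\bibitem[Ham93]{Ham93}
R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem[Man25]{Man25}
C.~Manea, \emph{Sharp gradient estimates and monotonicity in positive Ricci curvature}, arXiv:2512.05467 (2025).

\bibitem[MR26]{MR26}
C.~Manea and J.~Reznikov, \emph{Sharp Hessian inequalities and monotonicity for Green's functions of positively curved Einstein manifolds}, arXiv:2610.11295 (2026).

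\bibitem[Oba62]{Oba62}
M.~Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem[Par19]{Par19}
J.~Park, \emph{Matrix inequality for the Laplace equation}, Int. Math. Res. Not. IMRN (2019); arXiv:1704.07530.

\end{thebibliography}

\end{document}
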